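# Short proofs of the coupling theorems for kinetic Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee, Cox and Schieven proved that Markovian couplings of the linear kinetic Langevin diffusion cannot match its decay in total variation. In continuous time they miss the rate, and on a time grid of mesh $h$ they lose at least a factor $1/h$. We give one short proof that covers both cases. Its key step is the error of a Riemann sum. We also give short proofs of the other two theorems of their paper. The total variation bound for the OBABO scheme follows, with smaller constants, from an explicit path that replaces their optimal control computation. The exact formula for the iterated one-shot coupling follows from the reflection principle.

## 1. Known results and what is new

The kinetic Langevin diffusion $Z_t=(X_t,V_t)\in\mathbb R^{2d}$ with friction $\gamma>0$ solves
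$$dX_t=V_t\,dt,\qquad dV_t=-\nabla U(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dW_t .$$
Bou-Rabee, Cox and Schieven [BCS] prove three results about it. Their proofs are the only ones I know of at full strength. All three results are reproved here, without using any lemma of [BCS].

**The impossibility theorem** ([BCS, Theorems 1.2, 4.3, 4.5]; Theorem 1 below). This is their headline result. It extends a theorem of Banerjee and Kendall [BK] on the Kolmogorov diffusion.

As in those papers, we ask whether the slow coordinates of the two copies ever differ, and condition on such a time if they do. When they never differ, [BCS] use a pathwise argument in continuous time. In discrete time they use auxiliary chains and estimates on the explicit covariance matrix. They write out two of the four cases (continuous or discrete time, zero or nonzero potential) and leave the others to the reader.

The new observation is that *the starting point can be recovered from the endpoint and the path of the slow coordinate*. On a grid, a Riemann sum recovers it up to a Gaussian error of order $h$. This handles all four cases at once, with no covariance matrix to compute. The lower bounds also hold at all times, without the "now-equals-forever" hypothesis that [BCS] use for that purpose.

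**The OBABO bound** ([BCS, Theorem 3.2]; Theorem 2 below). This removed the step-size, time-horizon and Hessian assumptions from a bound of Chak and Monmarché [CM].

Both papers shift the noise so that the difference of the two chains follows a prescribed path to zero. We do the same; see [GW] for the continuous-time method. The path in [BCS] is the minimum-energy one. Estimating it requires the inverse of a controllability Gramian, a monotonicity lemma and six exponential inequalities, which fill their Appendices A–C.

We return to the "ramp plus bump" path of [CM], with two changes: the ramp is damped by the friction, and the path is defined on half steps. The only exponential inequalities then needed are $\tanh y\le y\le\sinh y$. Every constant improves, and the force need only be Lipschitz.

**The one-shot formula** ([BCS, Theorem 5.1]; Theorem 3 below). The proof in [BCS] is a backward induction using an integral identity of Durmus and Moulines. We identify the difference of the two chains with an absorbed Brownian motion. For scalar autoregressive chains, such an embedding in continuous time is due to Papp; see [PP, §4.1].

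### Notation and tools

The two starting points are $z=(x,v)$ and $\tilde z=z+\Delta z$, with $\Delta z=(\Delta x,\Delta v)$. Let $\Phi$ be the standard normal distribution function, and put $G(y)=2\Phi(y/2)-1$ for $y\ge0$. The function $G$ is increasing and concave, with $G(0)=0$, $G'(0)=(2\pi)^{-1/2}$ and $G(\infty)=1$. Hence
$$G(y)\le y,\qquad G(sy)\ge\min(1,s)\,G(y)\quad(s\ge0).\tag{1}$$
If $Y\sim N(m,\Sigma)$ and $\tilde Y\sim N(\tilde m,\Sigma)$ are defined on one probability space and $\Sigma$ is invertible, then
$$\mathbb P(Y\ne\tilde Y)\ \ge\ d_{\rm TV}(\operatorname{Law}Y,\operatorname{Law}\tilde Y)=G\big(|\Sigma^{-1/2}(\tilde m-m)|\big).\tag{2}$$
Besides this standard fact, we use the Itô isometry, Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$, and the reflection principle.

## 2. Markovian couplings miss the total variation rate

Take $\nabla U(x)=\alpha x$ with $\gamma^2>4\alpha\ge0$, as in the equation studied in [BCS, §4]. Define $0\le a<b$ by
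$$a+b=\gamma,\qquad ab=\alpha .$$
The eigenvalues of the drift are $\lambda_+=-a$ and $\lambda_-=-b$. Let $P_t$ be the transition kernel.

Let the time set $\mathbb T$ be $[0,\infty)$ or $h\mathbb N=\{0,h,2h,\dots\}$. Consider a coupling $\mu$ of two copies $(Z_t)_{t\in\mathbb T}$ and $(\tilde Z_t)_{t\in\mathbb T}$ started at $z\neq\tilde z$. We use only the following property of a Markovian coupling.

> **(M)** For $s<t$ in $\mathbb T$, given the joint past up to time $s$, the laws of $Z_t$ and $\tilde Z_t$ are $P_{t-s}(Z_s,\cdot)$ and $P_{t-s}(\tilde Z_s,\cdot)$.

This is also the property used in the proofs of [BCS]; the appendix comments on the definition. Put
$$p(t)=\mu(Z_t\ne\tilde Z_t),\qquad \mathrm{TV}(t)=d_{\rm TV}\big(P_t(z,\cdot),P_t(\tilde z,\cdot)\big),\qquad r(t)=\begin{cases}e^{-at},&\alpha>0,\\(1+t)^{-1/2},&\alpha=0.\end{cases}$$

**Theorem 1.**

1. There is $K=K(\alpha,\gamma)$ such that, if $\Delta v=-b\Delta x$, then $\mathrm{TV}(t)\le G(K|\Delta x|e^{-bt})$ for all $t\ge1$.
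2. For every Markovian coupling on $[0,\infty)$ there is $c_\mu>0$ such that $p(t)\ge c_\mu r(t)$ for all $t\ge0$.
3. For every Markovian coupling on $h\mathbb N$, either there is $c_\mu>0$ such that $p(t)\ge c_\mu r(t)$ for all $t\in h\mathbb N$, or else $\Delta v=-b\Delta x$ and
$$p(t)\ge G\Big(\frac{|\Delta x|\,e^{-bt}}{\sqrt2\,h}\Big)\qquad\text{for all }t\in h\mathbb N.\tag{3}$$

**Proof.** Put $\omega=b-a>0$ and introduce the rescaled slow and fast coordinates
$$S_t=e^{at}(V_t+bX_t),\qquad F_t=e^{bt}(V_t+aX_t).$$
For each $t$ this is an invertible linear change of variables. The equation becomes
$$dS_t=\sqrt{2\gamma}\,e^{at}\,dW_t,\qquad dF_t=\sqrt{2\gamma}\,e^{bt}\,dW_t=e^{\omega t}\,dS_t.\tag{4}$$
The condition $\Delta v=-b\Delta x$ says that $\tilde S_0=S_0$. In that case $\tilde F_0-F_0=-\omega\Delta x\neq0$.

*Parts 2 and 3, when $S_s=\tilde S_s$ almost surely for every $s\in\mathbb T$.* Taking $s=0$ gives $\Delta v=-b\Delta x$. Since $p(0)=1$, we may take $t=kh$ with $k\ge1$. In continuous time, $h>0$ is arbitrary.

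By (4), $F_0=F_t-\int_0^te^{\omega u}\,dS_u$. Replace the integral by its Riemann sum:
$$R:=F_t-\sum_{j=0}^{k-1}e^{\omega jh}\big(S_{(j+1)h}-S_{jh}\big)=F_0+\sqrt{2\gamma}\int_0^te^{bu}\big(1-e^{-\omega(u-h\lfloor u/h\rfloor)}\big)\,dW_u .$$
The last bracket lies in $[0,\omega h]$, and $\gamma\le2b$. So $R$ is an isotropic Gaussian with mean $F_0$ and variance per coordinate at most
$$2\gamma\,\omega^2h^2\,\frac{e^{2bt}}{2b}\le2\omega^2h^2e^{2bt}.$$
The same statistic $\tilde R$ of the second copy has mean $F_0-\omega\Delta x$ and the same covariance.

The two Riemann sums agree almost surely, so $Z_t=\tilde Z_t$ forces $R=\tilde R$. Thus $p(t)\ge\mu(R\ne\tilde R)$, and (2) gives (3). In continuous time, fix $t>0$ and let $h=t/k\to0$ to get $p(t)=1\ge r(t)$.

*Parts 2 and 3, when $\mu(S_s\ne\tilde S_s)>0$ for some $s\in\mathbb T$.* Let $t>s$ and condition on the joint past up to time $s$. By (M) and (4), $S_t$ and $\tilde S_t$ are isotropic Gaussians with means $S_s$ and $\tilde S_s$. Their common variance per coordinate is
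$$2\gamma\int_s^te^{2au}\,du\le\kappa^2/r(t)^2,$$
where $\kappa^2=\gamma/a$ if $\alpha>0$ and $\kappa^2=2\gamma$ if $\alpha=0$. By (2) and (1),
$$p(t)\ge\mathbb E\,G\big(r(t)|\tilde S_s-S_s|/\kappa\big)\ge r(t)\,\mathbb E\,G\big(|\tilde S_s-S_s|/\kappa\big),$$
and the last expectation is positive.

For $t\le s$ we have $p(t)\ge \mathrm{TV}(t)\ge \mathrm{TV}(s)$. Here $\mathrm{TV}(s)>0$, because $(S_s,F_s)$ and $(\tilde S_s,\tilde F_s)$ have different means. Since $r\le1$, this gives $p\ge c_\mu r$ on all of $\mathbb T$.

*Part 1.* For $t>0$ let
$$\rho(t)^2=2\gamma\min_{\beta\in\mathbb R}\int_0^t(e^{bu}-\beta e^{au})^2\,du>0 .$$
For the minimizing $\beta$, the Gaussian $F_t-\beta S_t$ has covariance $\rho(t)^2I$ and is uncorrelated with $S_t$, hence independent of it. Since $S_t$ and $\tilde S_t$ have the same law, (2) gives
$$\mathrm{TV}(t)=G\big(\omega|\Delta x|/\rho(t)\big).\tag{5}$$
For $t\ge1$, restricting the integral to $[t-1,t]$ gives $\rho(t)\ge e^{b(t-1)}\rho(1)$. Take $K=\omega e^b/\rho(1)$. ∎

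**The statements as written in [BCS].** These follow at once.

- Suppose $\Delta v=\lambda_-\Delta x$. Part 1 and $\mathrm{TV}\le1$ give $\mathrm{TV}(t)\le Ce^{\lambda_-t}|\Delta z|$ for all $t\ge0$, with $C=\max(K,e^b/|\Delta z|)$. The dependence of $C$ on $\Delta z$ is unavoidable, since $\mathrm{TV}(t)\to1$ as $t\to0$.
- Since $\min(t^{-1/2},e^{\lambda_+t})\le\sqrt2\,r(t)$, part 2 gives their continuous-time lower bound.
- Part 3 and (1) give, for every $k\ge0$,
$$p(hk)\ge c\,\min\big(c_\mu(hk+1)^{-1/2},\ c_\mu e^{\lambda_+hk},\ h^{-1}e^{\lambda_-hk}\big).$$
Here $c=G(|\Delta x|/\sqrt2)$ if $\Delta v=\lambda_-\Delta x$, and $c=1$ otherwise, so $c$ is independent of $h$ and $\mu$. In case (3), take $c_\mu=1$.
- Suppose $\Delta v=\lambda_-\Delta x$. Since $r(t)e^{bt}\to\infty$ and $G'(0)>0$, parts 1 and 3 give
$$\liminf_{k\to\infty}\frac{p(hk)}{\mathrm{TV}(hk)}\ge\frac1{\sqrt2\,Kh}.\tag{6}$$

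## 3. The total variation bound for OBABO

Fix $\gamma,h>0$ and put $\theta=e^{-\gamma h/2}$ and $\sigma=(1-\theta^2)^{1/2}$. Let $g:\mathbb R^d\to\mathbb R^d$ be $L$-Lipschitz, for example $g=\nabla U$. With velocities indexed by half steps, the OBABO scheme is
$$\begin{aligned}
v_{2k+1}&=\theta v_{2k}-\tfrac h2\,g(x_k)+\sigma\xi_{2k+1},\\
x_{k+1}&=x_k+hv_{2k+1},\\
v_{2k+2}&=\theta v_{2k+1}-\theta\tfrac h2\,g(x_{k+1})+\sigma\xi_{2k+2},
\end{aligned}\tag{7}$$
where the $\xi_j$ are independent $N(0,I_d)$ vectors. Let $\pi_n(z)$ be the law of $(x_n,v_{2n})$ when $(x_0,v_0)=z$.

**Theorem 2.** For all $n\ge1$ and $z,\tilde z\in\mathbb R^{2d}$, with $T=hn$,
$$d_{\rm TV}\big(\pi_n(z),\pi_n(\tilde z)\big)\le\frac1{\sqrt\gamma}\left[\frac{\sqrt2}{T^{3/2}}+\frac{2+\gamma/2}{T^{1/2}}+\frac35\,\frac{L\sqrt{\gamma h}}{\sqrt{1-e^{-\gamma h}}}\Big(1+\frac T{1+\gamma T}\Big)T^{1/2}\right]|\Delta z| .$$

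Theorem 3.2 of [BCS] is this bound for $g=\nabla U$ with $U\in C^2$, and with the larger constants $5,\ 12+5\gamma,\ 1$ in place of $\sqrt2,\ 2+\gamma/2,\ 3/5$.

**Proof.** Put $N=2n$. For a sequence $w$, write $\|w\|^2=\sum_{j=1}^N|w_j|^2$ and $(Dw)_j=w_j-\theta w_{j-1}$.

*Step 1: shifting the noise.* Take deterministic $w_0,\dots,w_N\in\mathbb R^d$ and set $u_k=\Delta x+h\sum_{i=0}^{k-1}w_{2i+1}$. Suppose that
$$w_0=\Delta v,\qquad w_N=0,\qquad u_n=0.\tag{8}$$
Let $(x_k),(v_j)$ solve (7) from $z$. Then $(x_k+u_k),(v_j+w_j)$ start from $\tilde z$ and reach the same endpoint. They solve (7) with noise $\eta_j=\xi_j+e_j$, where $\sigma e=Dw+f$ and
$$f_{2k+1}=\tfrac h2\big[g(x_k+u_k)-g(x_k)\big],\qquad f_{2k+2}=\theta\tfrac h2\big[g(x_{k+1}+u_{k+1})-g(x_{k+1})\big].$$
Note that $\|f\|\le L\sqrt{hT/2}\,\max_k|u_k|$.

Each $e_j$ is a bounded function of $\xi_1,\dots,\xi_{j-1}$. By induction, these are determined by $\eta_1,\dots,\eta_{j-1}$. So $\eta_j$ has law $N(e_j,I_d)$ given $\eta_1,\dots,\eta_{j-1}$, and
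$$\mathrm{KL}(\operatorname{Law}\eta\,\|\operatorname{Law}\xi)=\tfrac12\,\mathbb E\sum_j\big(|\eta_j|^2-|\eta_j-e_j|^2\big)=\tfrac12\,\mathbb E\|e\|^2 .$$
The scheme started from $\tilde z$ has final law $\pi_n(z)$ when driven by $\eta$, and $\pi_n(\tilde z)$ when driven by $\xi$. Applying a map cannot increase total variation, so Pinsker's inequality gives
$$d_{\rm TV}\big(\pi_n(z),\pi_n(\tilde z)\big)\le\frac{\|Dw\|}{2\sigma}+\frac{L\sqrt{hT}}{2\sqrt2\,\sigma}\max_k|u_k| .\tag{9}$$

*Step 2: the path.* We remove the velocity difference with a damped ramp $\varphi$, and the remaining displacement with a tent $\psi$. For $0\le j\le N$ let
$$\varphi_j=\theta^j\Big(1-\frac jN\Big),\qquad \psi_j=\frac{\min(j,N-j)}{h\lceil n^2/2\rceil},\qquad m=h\sum_{j\text{ odd}}\varphi_j,$$
and set
$$w_j=\varphi_j\,\Delta v-\psi_j\,(\Delta x+m\Delta v).$$
Since $\sum_{j\text{ odd}}\min(j,N-j)=\lceil n^2/2\rceil$, we have $h\sum_{j\text{ odd}}\psi_j=1$. So (8) holds.

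As $\varphi,\psi\ge0$, we have $u_k=(1-q_k)\Delta x+(m_k-q_km)\Delta v$ with partial sums $q_k\in[0,1]$ and $m_k\in[0,m]$. Therefore
$$\max_k|u_k|\le(1+m)|\Delta z|.\tag{10}$$

*Step 3: its cost.* We use
$$\frac\theta{\sigma^2}=\frac1{2\sinh(\gamma h/2)}\le\frac1{\gamma h},\qquad\frac{(1-\theta)^2}{\sigma^2}=\tanh\frac{\gamma h}4\le\frac{\gamma h}4 .$$
Dropping one or the other factor of $\varphi_j$ gives
$$m\le T/2,\qquad m\le h\theta/\sigma^2\le1/\gamma.\tag{11}$$
Since $(D\varphi)_j=-\theta^j/N$,
$$\frac{\|D\varphi\|^2}{\sigma^2}\le\frac\theta{N\sigma^2}\le\frac1{2\gamma T}.$$
Since $\psi_0=\psi_N=0$, expanding the square gives
$$\|D\psi\|^2=\theta\sum_{j=1}^N(\psi_j-\psi_{j-1})^2+(1-\theta)^2\|\psi\|^2 .$$
The sequence $\min(j,N-j)$ has $2n$ increments $\pm1$. Its maximum is $n$ and its sum is $n^2$, so its squares sum to at most $n^3$. Hence
$$\frac{\|D\psi\|^2}{\sigma^2}\le\frac4{h^2n^4}\Big(\frac{2n}{\gamma h}+\frac{\gamma hn^3}4\Big)=\frac8{\gamma T^3}+\frac\gamma T .$$
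The triangle inequality and (11) now give
$$\frac{\sqrt\gamma\,\|Dw\|}\sigma\le\left[\frac1{\sqrt{2T}}+\Big(\frac{\sqrt8}{T^{3/2}}+\frac\gamma{T^{1/2}}\Big)(1+m)\right]|\Delta z|\le\left[\frac{\sqrt8}{T^{3/2}}+\frac{4+\gamma}{T^{1/2}}\right]|\Delta z|,$$
because $1/\sqrt2+\sqrt2+1<4$. This bounds the first term of (9).

By (11), $m(1+\gamma T)\le\frac32T$, so $1+m\le\frac32\big(1+\frac T{1+\gamma T}\big)$. Together with (10) and $\frac3{4\sqrt2}<\frac35$, this bounds the second term. ∎

Integrating Theorem 2 over a coupling of two initial laws gives the Wasserstein-to-total-variation bound of [BCS, Corollary 3.3]. Our path does not minimize the energy, so it does not recover their separate remark that the optimal path yields a maximal coupling for linear chains.

## 4. The iterated one-shot coupling

Consider the chain $Z_k=A_kZ_{k-1}+B_k\xi_k$, with invertible matrices $A_k,B_k$ and independent standard Gaussian vectors $\xi_k$. The *iterated one-shot coupling* drives a second copy with noise $\tilde\xi_k$, defined as follows. Put $E_k=B_k^{-1}A_k(\tilde Z_{k-1}-Z_{k-1})$.

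- With probability $\min\big(1,e^{\langle E_k,\xi_k\rangle-|E_k|^2/2}\big)$, take $\tilde\xi_k=\xi_k-E_k$. The copies then coincide.
- Otherwise reflect: take $\tilde\xi_k=\xi_k-2\langle\hat E_k,\xi_k\rangle\hat E_k$, where $\hat E_k=E_k/|E_k|$.

**Theorem 3.** Let $\Delta z\ne0$. Put $\Pi_k=A_k\cdots A_1$, $s_k=|B_k^{-1}\Pi_k\Delta z|^{-1}$ and $\Theta_n=\sum_{k=1}^ns_k^2$. Then, for $n\ge1$,
$$\mathbb P(Z_n\ne\tilde Z_n)=G\big(\Theta_n^{-1/2}\big).$$

**Proof.** We show by induction that $\tilde Z_k-Z_k=2Y_k\Pi_k\Delta z$ for a scalar $Y_k\ge0$, and we find the transition law of $Y$. We start from $Y_0=\frac12$, and the value $0$ is absorbing.

Condition on the past, with $Y_{k-1}=y>0$. Then $|E_k|=2y/s_k$ and $B_k\hat E_k=s_k\Pi_k\Delta z$. A reflection would therefore produce the difference $2y'\Pi_k\Delta z$, where
$$y'=y-s_k\langle\hat E_k,\xi_k\rangle\sim N(y,s_k^2).$$
The copies merge instead with probability $\min(1,e^{-2yy'/s_k^2})$, which equals $1$ when $y'\le0$. So $Y_k\ge0$, and on $(0,\infty)$ it has density
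$$\phi_k(y'-y)\big(1-e^{-2yy'/s_k^2}\big)=\phi_k(y'-y)-\phi_k(y'+y),$$
where $\phi_k$ is the $N(0,s_k^2)$ density.

By the reflection principle, this is the transition density over time $s_k^2$ of Brownian motion absorbed at $0$. Hence $\mathbb P(Y_n>0)$ is the probability that Brownian motion started at $\frac12$ avoids $0$ up to time $\Theta_n$. That probability is $2\Phi\big(1/(2\sqrt{\Theta_n})\big)-1$. ∎

**Sharpness of (3).** Apply Theorem 3 to the chain $(Z_{kh})_k$ of Section 2, with $\Delta v=-b\Delta x$. Then $\Pi_k\Delta z=e^{-bkh}\Delta z$, so $s_k=e^{b(k-1)h}s_1$. Comparing (2) and (5) at time $h$ gives $s_1=\rho(h)/(\omega|\Delta x|)$.

On $[0,h]$ we have $|e^{bu}-\beta e^{au}|\ge|e^{\omega u}-\beta|\ge\omega|u-u_0|$ for some $u_0\in[0,h]$ depending on $\beta$. Hence $\rho(h)^2\ge\gamma\omega^2h^3/6$. Summing the geometric series for $\Theta_k$, and using $e^{2bh}-1\le2\gamma he^{2bh}$, we obtain
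$$p(t)\le G\Big(\frac{\sqrt{12}\,e^{bh}\,|\Delta x|}{h\sqrt{e^{2bt}-1}}\Big),\qquad t=kh>0 .$$
So, for every admissible $\alpha$, the one-shot coupling attains (3) up to an absolute constant factor whenever $bh\le1\le bt$.

## Appendix: the meaning of "Markovian"

This appendix is not used in the proofs. Property (M) holds when the pair moves by Markov kernels whose two marginals are the given kernel, which is the usual meaning of a Markovian coupling. Definitions 4.1 and 4.4 of [BCS] say only that the pair is a Markov process, and their proofs then invoke (M). If one asks only that the pair be a possibly time-inhomogeneous Markov chain, the theorem is false. Pitman's maximal coupling [P] shows this, as follows.

Take $\Delta v=-b\Delta x$ and $P=P_h$. Let $\nu_k^\pm$ be the positive and negative parts of $\delta_zP^k-\delta_{\tilde z}P^k$. Then
$$\chi_k:=\nu_{k-1}^+P-\nu_k^+=\nu_{k-1}^-P-\nu_k^-\ge0 .$$
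Stop the first chain at step $k$, if it is still running, with probability $d\chi_k/d(\nu_{k-1}^+P)$ evaluated at its current state. Stop the second chain likewise, using $\nu_{k-1}^-$. The unstopped chains then have distributions $\nu_k^\pm$, of mass $\mathrm{TV}(kh)\to0$. The stopping step $\tau$ and the stopping place have the same joint law $(\chi_k)_k$ for both chains.

Give the two chains the same stopping step and place, conditionally independent pasts, and a common future. Since $\nu_k^+\perp\nu_k^-$, they differ at step $k$ exactly when $\tau>k$, almost surely. On $\{\tau\le k\}$, the law of the future depends only on the present state. On $\{\tau>k\}$, the law of the past given the present and future depends only on $k$ and the present state. So the pair is a Markov chain. Yet $p(kh)=\mathrm{TV}(kh)$ for every $k$, which violates (6) for small $h$.

## References

[BCS] N. Bou-Rabee, S. Cox and R. Schieven, *On couplings for kinetic Langevin diffusions*, arXiv:2605.31088 (2026).

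[BK] S. Banerjee and W. S. Kendall, *Coupling the Kolmogorov diffusion: maximality and efficiency considerations*, Adv. in Appl. Probab. 48(A) (2016), 15–35.

[CM] M. Chak and P. Monmarché, *Reflection coupling for unadjusted generalized Hamiltonian Monte Carlo in the nonconvex stochastic gradient case*, arXiv:2310.18774.

[GW] A. Guillin and F.-Y. Wang, *Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality*, J. Differential Equations 253 (2012), 20–40.

[P] J. W. Pitman, *On coupling of Markov chains*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 35 (1976), 315–322.

[PP] T. P. Papp and S. Power, *Efficiency bounds for the coalescing, lagged, unbiased Markov chain Monte Carlo estimator under contractivity*, arXiv:2612.07272 (2026).
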